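\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,bm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Convergence to the binary-ternary Boltzmann equation]{A short proof of convergence to the binary-ternary Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

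\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Ampatzoglou and Pavlovi\'c that the BBGKY hierarchy of hard spheres with binary and ternary interactions converges to the binary-ternary Boltzmann hierarchy. We apply Duhamel's formula once and show that the upper limit of the error, taken along collision-free configurations, satisfies a linear integral inequality with zero data. No series expansion, pseudo-trajectory or truncation is needed. The geometric estimates on recollisions are replaced by the fact that a proper affine subspace has measure zero. The argument works on every time interval on which the solutions have a common Maxwellian bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equation of Maxwell \cite{maxwell} and Boltzmann \cite{boltzmann} governs a gas so dilute that its particles meet only in pairs. Lanford \cite{lanford} derived it from hard sphere dynamics for short times; see also \cite{king,uchiyama,gst}, and \cite{dhm} for long times. In denser media, such as colloids, three-body forces can no longer be neglected \cite{russ}. With this motivation, Ampatzoglou and Pavlovi\'c introduced a ternary collision law in \cite{ternary}. In \cite{ap} they combined it with the binary law and obtained the binary-ternary Boltzmann equation
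\begin{equation}\label{eq:bt}
\partial_tf+v\cdot\nabla_xf=Q_2(f,f)+Q_3(f,f,f),\qquad (t,x,v)\in(0,\infty)\times\R^d\times\R^d,\quad d\ge2.
\end{equation}
This equation has since been studied near vacuum \cite{gwp} and near equilibrium \cite{hxx}, and the derivation has been extended to symmetric collisions of any order by Ampatzoglou, Pavlovi\'c and Warner \cite{apw}. The purpose of the present paper is to give a much simpler proof of the main result of \cite{ap}.

\subsection{Challenges of combining binary and ternary interactions}
In the model of \cite{ap}, two particles $i<j$ collide when $|x_i-x_j|=\epsilon_2$, and three particles $i<j<k$ collide when $|x_i-x_j|^2+|x_i-x_k|^2=2\epsilon_3^2$. Both mechanisms survive the limit $N\to\infty$ if $N\epsilon_2^{d-1}$ and $N\epsilon_3^{d-1/2}$ are held fixed, so that $\epsilon_2/\epsilon_3\to0$.

The obstacle to convergence is that the collision operators adjoin one or two particles to a configuration, and the enlarged configuration may collide again under the backward flow. Either type of adjunction may be followed by either type of recollision. The hardest case in \cite{ap} is a binary collision inside a triple that has just been formed.

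The proofs in \cite{ap,apw} follow the scheme of \cite{gst}. Both hierarchies are expanded in series, and the series is truncated in the number of collisions, in the energy and in the collision times. The parameters leading to recollisions are then removed by estimating the measure of intersections of spheres or ellipsoids with cylinders, cones and annuli. Finally the two families of pseudo-trajectories are compared. This occupies Sections 7--11 of \cite{ap}.

\subsection{Strategy of the derivation and statement of the main result}
We state the result informally here and precisely in Theorem \ref{thm:main}.

\smallskip
\noindent\textbf{\textit{Statement of the main result}:} \textit{Consider uniformly continuous initial data with a Maxwellian bound. The mild solutions of the BBGKY hierarchy converge in observables to the mild solution of the Boltzmann hierarchy on every interval $[0,T]$ on which they share a Maxwellian bound, and in particular on the interval of local well-posedness.}
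\smallskip

This contains \cite[Theorem 6.5]{ap}. Our proof has the form of a uniqueness proof. Call a configuration \emph{good} if its backward motion is free. For a time $t$ and pairwise distinct velocities $V$, let $e_s(t,V)$ be the largest upper limit of the difference between the two solutions along sequences of good $s$-particle configurations with these velocities. There are three steps.
\begin{enumerate}[(I)]
\item Almost every adjunction turns a sequence of good configurations into another one (Proposition \ref{prop:stab}).
\item By Duhamel's formula and Fatou's lemma, $e_s$ is therefore bounded by collision integrals of $e_{s+1}$ and $e_{s+2}$, with no source term (Lemma \ref{lem:fatou}).
\item The estimate that gives well-posedness forces $e_s=0$ (Proposition \ref{prop:zero}).
\end{enumerate}
In step (I) only null sets have to be recognized. Once the impact directions are fixed, the collision laws are linear in the velocities, so the exceptional velocities form finitely many proper affine subspaces. This treats all types of recollision together.

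\subsection{Relation to earlier work}
Several ingredients are borrowed. Discarding recollisions as a null set and passing to the limit by dominated convergence is how Lanford \cite{lanford} treated each term of his series. Weights that deteriorate linearly in time are the Cauchy--Kovalevskaya device of \cite{uchiyama,ukai}, which is also used in \cite{gst,ap}.

The closest antecedent of our good configurations is the work of Denlinger \cite{denlinger,denlinger2} on binary hard spheres. He proves convergence on configurations with free backward motion and separated velocities, uses the integration over the adjunction time to keep particles apart, and continues the argument for as long as uniform bounds hold. His proof uses the series expansion and quantitative estimates; see \cite{king,bgss} for related one-sided results. Taking upper limits along sequences and concluding by a uniqueness argument is modelled on the half-relaxed limits of Barles and Perthame \cite{bp}. What we have not found elsewhere is the closed inequality for $e_s$ and the linear treatment of the mixed recollisions.

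No result of these papers is used below. Unlike the quantitative method of \cite{gst,apw}, our argument gives no rate of convergence; none is asserted in \cite[Theorem 6.5]{ap}. Like that theorem, ours is a statement about the two hierarchies. We do not revisit the formal passage from Liouville's equation to the BBGKY hierarchy in \cite[Section 4]{ap}.

\subsection{Notation}
The dimension $d\ge2$ is fixed, and $x\lesssim y$ means $x\le Cy$ with $C$ depending only on $d$. A configuration of $s$ particles is $Z=(X,V)\in\R^{2ds}$, with $X=(x_1,\dots,x_s)$ and $V=(v_1,\dots,v_s)$. Its energy is $E_s=\frac12\sum_i|v_i|^2$, and the free flow is $\Phi_s^tZ=(X+tV,V)$. We write $\R^{ds}_{\neq}$ for the set of $V$ with pairwise distinct components, and for $\theta>0$ we put
\[
\Delta_s^X(\theta)=\{X\in\R^{ds}:|x_i-x_j|>\theta\text{ for all }i<j\},\qquad \Delta_s(\theta)=\Delta_s^X(\theta)\times\R^{ds}.
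\]
Sequences are indexed by $N$, which may run over any infinite subset of $\N$.

\section{Collisional transformations}

In this section we write the two collision laws as one formula. The integer $\sigma\in\{1,2\}$ counts the partners of a given particle, so $\sigma=1$ is the binary case and $\sigma=2$ the ternary case. For $\omega=(\omega_1,\dots,\omega_\sigma)$ in the unit sphere $\Sp^{\sigma d-1}$, put
\[
\bar\omega=\omega_1+\dots+\omega_\sigma,\qquad \kappa(\omega)=\tfrac12(1+|\bar\omega|^2)\ge\tfrac12 .
\]
Thus $\kappa=1$ if $\sigma=1$, and $\kappa=1+\langle\omega_1,\omega_2\rangle$ if $\sigma=2$.

\begin{definition}
Let $U=(u_0,\dots,u_\sigma)$ be velocities, and let $W=(w_1,\dots,w_\sigma)$, $w_a=u_a-u_0$, be the relative velocities. The collision with impact directions $\omega$ sends $U$ to $U^*$, where
\begin{equation}\label{eq:law}
u_0^*=u_0+c\,\bar\omega,\qquad u_a^*=u_a-c\,\omega_a\quad(1\le a\le\sigma),\qquad c=\frac{\langle\omega,W\rangle}{\kappa(\omega)}.
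\end{equation}
We write $W^*$ for the relative velocities of $U^*$.
\end{definition}

These are the laws of \cite[Section 2]{ap}.

\begin{lemma}\label{lem:law}
The collision preserves energy. For fixed $\omega$, the map $W\mapsto W^*$ is a linear bijection of $\R^{\sigma d}$, and $\langle\omega,W^*\rangle=-\langle\omega,W\rangle$.
\end{lemma}

\begin{proof}
Let $n=(-\bar\omega,\omega_1,\dots,\omega_\sigma)$. Then $|n|^2=2\kappa(\omega)$ and $\langle n,U\rangle=\langle\omega,W\rangle$, so $U^*=U-cn$ is the orthogonal reflection of $U$ in $n^\perp$. It preserves $|U|$, reverses $\langle n,U\rangle$ and is an involution. The components $w_a^*=w_a-c(\omega_a+\bar\omega)$ depend linearly on $W$ alone, so $W\mapsto W^*$ is a linear involution too.
\end{proof}

\section{Dynamics of $s$ particles}

In this section we fix the scaling and record the two properties of the flow that we use. As in \cite{ap}, the constants in the scaling are normalized so that the prefactors of the collision operators tend to $1$:
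\begin{equation}\label{eq:scaling}
N\epsilon_2^{d-1}=1,\qquad 2^{d-2}N^2\epsilon_3^{2d-1}=1.
\end{equation}
Then $\epsilon_3\to0$ and $\epsilon_2/\epsilon_3\lesssim N^{-1/((d-1)(2d-1))}\to0$. We take $N$ so large that $\epsilon_2<\epsilon_3<1$, and we put $r_1=\epsilon_2$, $r_2=\sqrt2\,\epsilon_3$.

Let $d_3(x;y,z)=(|x-y|^2+|x-z|^2)^{1/2}$. The phase space is the closed set
\[
\D_s^N=\{Z\in\R^{2ds}:\ |x_i-x_j|\ge r_1\text{ for }i<j,\quad d_3(x_i;x_j,x_k)\ge r_2\text{ for }i<j<k\},
\]
and $\mathring\D_s^N$ is the set on which all these inequalities are strict. Note that $\Delta_s(\epsilon_3)\subset\mathring\D_s^N$. Particles move freely in $\mathring\D_s^N$. When exactly one constraint becomes an equality, the particles involved collide according to \eqref{eq:law}. The one with the smallest label plays the role of $u_0$, and $r_\sigma\omega$ lists the positions of the others relative to it.

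These rules say nothing about pathological trajectories, such as those with simultaneous collisions. In \cite[Section 3]{ap} these are shown to form a null set, and the flow $\Psi_s^t$ is then regarded as defined everywhere. We also take it to be defined everywhere, and we allow any convention with the following properties.
\begin{enumerate}[(F1)]
\item The map $(t,Z)\mapsto\Psi_s^{-t}Z$ is Borel from $[0,\infty)\times\D_s^N$ to $\D_s^N$, and it preserves $E_s$.
\item If $\Phi_s^{-h}Z\in\mathring\D_s^N$ for $0<h\le t$, then $\Psi_s^{-t}Z=\Phi_s^{-t}Z$.
\end{enumerate}
For instance, follow the rules backward for as long as they apply, and set $\Psi_s^{-t}Z=Z$ from then on. The size of the pathological set will play no role.

The transport operators are $S_s^tg=g\circ\Phi_s^{-t}$ and $T_s^tg=g\circ\Psi_s^{-t}$, the latter extended by zero outside $\D_s^N$.

\section{The two hierarchies and the binary-ternary Boltzmann equation}

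\subsection{Adjunction of particles}
For $v\in\R^d$, $\omega\in\Sp^{\sigma d-1}$ and $W\in\R^{\sigma d}$, define $U^\pm=(u_0^\pm,\dots,u_\sigma^\pm)$ by
\begin{equation}\label{eq:U}
U^-=(v,v+w_1,\dots,v+w_\sigma),\qquad U^+=(U^-)^*.
\end{equation}
An \emph{adjunction} to $s$ particles is a tuple $p=(\sigma,i,\pm,\omega,W)$ with $1\le i\le s$ and $\langle\omega,W\rangle>0$. Its sign $\sgn p=\pm1$ distinguishes gain from loss. We give the set $P_s$ of adjunctions the measure
\[
d\nu(p)=\kappa(\omega)^{-1/2}\langle\omega,W\rangle\,d\omega\,dW,
\]
summed over $(\sigma,i,\pm)$. The adjunction $p$ attaches $\sigma$ new particles to particle $i$. Taking $v=v_i$ in \eqref{eq:U}, the resulting velocities and positions are
\begin{gather*}
V_p=(v_1,\dots,v_{i-1},u_0^\pm,v_{i+1},\dots,v_s,u_1^\pm,\dots,u_\sigma^\pm),\\
J_p^NX=(X,\,x_i\pm r_\sigma\omega_1,\dots,x_i\pm r_\sigma\omega_\sigma),\qquad J_p^\infty X=(X,x_i,\dots,x_i).
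\end{gather*}

\subsection{The hierarchies}
For a sequence of functions $G=(g^{(s)})_{s\in\N}$, put
\begin{align*}
\C_s^NG(X,V)&=\int_{P_s}\sgn(p)\,A^N_{s,\sigma}\,g^{(s+\sigma)}(J_p^NX,V_p)\,d\nu(p),\qquad s\le N,\\
\C_s^\infty G(X,V)&=\int_{P_s}\sgn(p)\,g^{(s+\sigma)}(J_p^\infty X,V_p)\,d\nu(p),
\end{align*}
where $A^N_{s,1}=(N-s)\epsilon_2^{d-1}$ and $A^N_{s,2}=2^{d-2}(N-s)(N-s-1)\epsilon_3^{2d-1}$. In the variables $v_{s+a}=v_i+w_a$, the parts $\sigma=1$ and $\sigma=2$ are the operators $\C_{s,s+1}$ and $\C_{s,s+2}$ of \cite[Section 4]{ap}. By \eqref{eq:scaling},
\begin{equation}\label{eq:A}
0\le A^N_{s,\sigma}\le1,\qquad \lim_{N\to\infty}A^N_{s,\sigma}=1.
\end{equation}

Let $F_0=(f_0^{(s)})_{s\in\N}$ be a sequence of Borel functions. As in \cite{ap}, the approximating BBGKY data are $f_{N,0}^{(s)}=\ind_{\Delta_s(\epsilon_3)}f_0^{(s)}$ for $s\le N$.

\begin{definition}\label{def:mild}
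Let $\bm F_N=(f_N^{(s)})_s$ and $\bm F=(f^{(s)})_s$ be sequences of Borel functions on $[0,T]\times\R^{2ds}$, each bounded by $Ke^{-\beta E_s-\mu s}$ for some $K,\beta>0$ and $\mu\in\R$, with $f_N^{(s)}=0$ for $s>N$. They are \emph{mild solutions} of the BBGKY hierarchy and of the Boltzmann hierarchy, respectively, if at every point
\begin{align}
f_N^{(s)}(t)&=T_s^tf_{N,0}^{(s)}+\int_0^tT_s^{t-\tau}\C_s^N\bm F_N(\tau)\,d\tau,&& s\le N,\label{eq:bbgky}\\
f^{(s)}(t)&=S_s^tf_0^{(s)}+\int_0^tS_s^{t-\tau}\C_s^\infty\bm F(\tau)\,d\tau,&& s\in\N.\label{eq:bh}
\end{align}
\end{definition}

The spaces in \cite{ap} consist of continuous functions with weighted supremum norms. We keep the norms and enlarge the class to Borel functions, because the cut-off in $f_{N,0}^{(s)}$ does not preserve continuity.

\subsection{The binary-ternary Boltzmann equation}
The right side of \eqref{eq:bt} is $Q(f):=\C_1^\infty\big((f^{\otimes s})_s\big)$, where $Q_2$ and $Q_3$ are the parts $\sigma=1$ and $\sigma=2$. The mild form of \eqref{eq:bt} is
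\begin{equation}\label{eq:mildbt}
f(t)=S_1^tf_0+\int_0^tS_1^{t-\tau}Q(f(\tau))\,d\tau .
\end{equation}

\section{Local well-posedness}

In this section we prove the one quantitative estimate of the paper, and we use it to construct the solutions. Given $\beta>0$ and $\mu\in\R$, put
\begin{equation}\label{eq:time}
z=e^{-\mu+\beta/2}(\beta/2)^{-d/2},\qquad \lambda=C_d(z+z^2)\big(1+(\beta/2)^{-1/2}\big),\qquad T_*(\beta,\mu)=\frac{\beta}{2\lambda},
\end{equation}
where $C_d$ is a large dimensional constant. Define the weights
\[
m_s(t,V)=\exp\big(-(\beta-\lambda t)E_s-(\mu-\lambda t)s\big),\qquad 0\le t\le T_*(\beta,\mu).
\]
They increase with $t$ and depend on $V$ only through the energy.

\begin{lemma}\label{lem:weight}
If $C_d$ is large enough, then for all $s$, $V$ and $0\le t\le T_*(\beta,\mu)$,
\[
\int_{P_s}m_{s+\sigma}(t,V_p)\,d\nu(p)\le\frac14\,\partial_tm_s(t,V).
\]
\end{lemma}

\begin{proof}
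Let $y=(v_i+w_1,\dots,v_i+w_\sigma)$. Conservation of energy and $\lambda t\le\beta/2$ give
\[
m_{s+\sigma}(t,V_p)\le m_s(t,V)\,e^{-\sigma(\mu-\beta/2)}e^{-\beta|y|^2/4}.
\]
The density of $\nu$ is at most $\sqrt2\,|W|\lesssim|y|+|v_i|$. Integrating in $y$ and using $|v_i|\le1+\frac12|v_i|^2$, we get
\begin{align*}
\int_{P_s}m_{s+\sigma}(t,V_p)\,d\nu(p)&\lesssim m_s(t,V)\,(z+z^2)\sum_{i=1}^s\big((\beta/2)^{-1/2}+|v_i|\big)\\
&\le C_d^{-1}\lambda(s+E_s)\,m_s(t,V)=C_d^{-1}\partial_tm_s(t,V).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:lwp}
Let $\beta_0>0$, $\mu_0\in\R$ and $T=T_*(\beta_0,\mu_0)$, and let $m_s$ be the weights for $(\beta_0,\mu_0)$. Suppose that $\|F_0\|:=\sup_{s,Z}e^{\beta_0E_s+\mu_0s}|f_0^{(s)}(Z)|$ is finite.
\begin{enumerate}[(i)]
\item Each hierarchy has a unique mild solution on $[0,T]$ for which the norm $\tn{\bm G}=\sup_{s,t,Z}|g^{(s)}|/m_s$ is finite. These solutions satisfy $\tn{\bm F_N}\le2\|F_0\|$ and $\tn{\bm F}\le2\|F_0\|$.
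\item If $f_0^{(s)}=f_0^{\otimes s}$ with $|f_0|\le\frac12e^{-\beta_0|v|^2/2-\mu_0}$, then \eqref{eq:mildbt} has a unique solution with $|f|\le m_1$, and $f^{(s)}=f^{\otimes s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:weight} and \eqref{eq:A}, both $|\C_s^N\bm G(\tau)|$ and $|\C_s^\infty\bm G(\tau)|$ are at most $\frac14\tn{\bm G}\,\partial_\tau m_s(\tau)$. This bound depends only on the energy, so it survives transport by (F1). Hence the integral terms in \eqref{eq:bbgky} and \eqref{eq:bh} are linear operators of norm at most $\frac14$ on the Banach space of Borel sequences with finite norm. The free terms have norm at most $\|F_0\|$, and the contraction principle applies.

(ii) If $|f|,|g|\le m_1$ and $|f-g|\le\delta m_1$, then $|f^{\otimes s}|\le m_s$ and $|f^{\otimes s}-g^{\otimes s}|\le s\delta m_s$. Only $s\le3$ occurs in $Q$. So the right side of \eqref{eq:mildbt} maps the set $\{|f|\le m_1\}$ into itself, and it is a contraction with constant $\frac34$. Along free trajectories the fixed point $f$ is absolutely continuous, with derivative $Q(f)$. By the product rule $(f^{\otimes s})_s$ solves \eqref{eq:bh}, and by (i) it equals $\bm F$.
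\end{proof}

\section{Convergence statement}

In this section we state the main result and deduce the theorem of \cite{ap} from it.

\begin{definition}
We say that $\bm F_N$ \emph{converges in observables} to $\bm F$ on $[0,T]$ if, for all $s\in\N$, $\theta>0$ and $\phi\in C_c(\R^{ds})$,
\[
\int_{\R^{ds}}\phi(V)\big(f_N^{(s)}-f^{(s)}\big)(t,X,V)\,dV\longrightarrow0\quad\text{uniformly in }(t,X)\in[0,T]\times\Delta_s^X(\theta).
\]
\end{definition}

\begin{theorem}[Convergence]\label{thm:main}
Let $T>0$. Assume that $X\mapsto f_0^{(s)}(X,V)$ is uniformly continuous for each $s$ and $V$. Let $\bm F_N$ and $\bm F$ be mild solutions of \eqref{eq:bbgky} and \eqref{eq:bh} on $[0,T]$, in the scaling \eqref{eq:scaling}. Assume that there are $K,\beta>0$ and $\mu\in\R$ such that
\begin{equation}\label{eq:bound}
|f_N^{(s)}|,\ |f^{(s)}|\le Ke^{-\beta E_s-\mu s}\quad\text{on }[0,T]\times\R^{2ds},\text{ for all }N\text{ and }s.
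\end{equation}
Then for all $s\in\N$ and $\theta>0$,
\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\ \sup_{0\le t\le T}\ \sup_{X\in\Delta_s^X(\theta)}\ \int_{\R^{ds}}\big|f_N^{(s)}-f^{(s)}\big|(t,X,V)\,dV=0.
\end{equation}
In particular, $\bm F_N$ converges in observables to $\bm F$ on $[0,T]$.
\end{theorem}

\begin{corollary}\label{cor:ap}
In the setting of Theorem \ref{thm:lwp}, suppose that each $f_0^{(s)}$ is uniformly continuous. Then $\bm F_N$ converges in observables to $\bm F$ on $[0,T_*(\beta_0,\mu_0)]$. In case (ii) the limit is $(f^{\otimes s})_s$, where $f$ is the mild solution of the binary-ternary Boltzmann equation.
\end{corollary}

\begin{proof}
Theorem \ref{thm:lwp} gives \eqref{eq:bound} with $K=2\|F_0\|$, $\beta=\beta_0/2$ and $\mu=\mu_0-\beta_0/2$.
\end{proof}

\begin{remark}
Corollary \ref{cor:ap} is \cite[Theorem 6.5]{ap}, except that no control of the modulus of continuity in terms of $s$ is required. The time in \cite{ap} is \eqref{eq:time} up to the dimensional constant and the sign of $\beta_0$ in the exponentials, which appears to be misprinted there. Nothing depends on either point. The solutions in that theorem come with the bound \eqref{eq:bound}, for the constants just given, and Theorem \ref{thm:main} holds for every $T$.
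\end{remark}

The remaining two sections prove Theorem \ref{thm:main}.

\section{Good configurations and stability}

In this section we show that almost every adjunction preserves the freedom of the backward motion.

\subsection{Two geometric lemmas}
We let relative positions converge in the compact space $\R^d\cup\{\infty\}$. For $\xi\in\R^d\setminus\{0\}$ put $L(\xi)=\R\xi$, and let $L(\infty)$ be any fixed line through the origin.

\begin{lemma}\label{lem:sep}
Let $\xi^N\in\R^d$ converge to $\xi\in(\R^d\setminus\{0\})\cup\{\infty\}$, and let $w\in\R^d\setminus L(\xi)$. Then
\[
\liminf_{N\to\infty}\ \min_{0\le h\le T}|\xi^N-hw|>0.
\]
\end{lemma}

\begin{proof}
If $\xi=\infty$, use $|\xi^N-hw|\ge|\xi^N|-T|w|$. Otherwise $\xi$ and $w$ are linearly independent, and we use $|\xi^N-hw|\ge\dist(\xi,\R w)-|\xi^N-\xi|$.
\end{proof}

From now on we set $\omega_0=0$.

\begin{lemma}\label{lem:gen}
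Fix $\sigma\in\{1,2\}$, $v\in\R^d$ and an affine line $\ell\subset\R^d$. For almost every $(\omega,W)\in\Sp^{\sigma d-1}\times\R^{\sigma d}$, the velocities \eqref{eq:U} have the following properties.
\begin{enumerate}[(i)]
\item None of $u_1^-,\dots,u_\sigma^-$ and $u_0^+,\dots,u_\sigma^+$ lies on $\ell$.
\item For $0\le a<b\le\sigma$ and either sign, $\omega_a-\omega_b$ and $u_a^\pm-u_b^\pm$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\ne0$ be a direction vector of $\ell$. If $\omega$ lies outside finitely many proper linear subspaces of $\R^{\sigma d}$, then
\[
\omega_0,\dots,\omega_\sigma\text{ are distinct},\qquad \bar\omega\notin\R e,\qquad \langle\omega_a,e\rangle\ne0\quad(1\le a\le\sigma).
\]
Fix such an $\omega$. Each velocity is now an affine function of $W$, and each assertion says that an affine function of $W$ avoids a line. The preimage of that line is empty or an affine subspace, so it is null unless the whole range of the function lies in the line. It remains to look at the ranges.

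The functions $u_a^-$ $(a\ge1)$ and $u_a^--u_b^-$ map onto $\R^d$. So does $u_a^+-u_b^+$, because $W\mapsto W^*$ is a bijection. As $d\ge2$, none of these ranges lies in a line.

The range of $u_0^+$ is $v+\R\bar\omega$, a line which is not parallel to $\ell$.

Finally, let $a\ge1$. Take $w_a\perp\omega_a$, and let the other component of $W$, if there is one, be zero. Then $c=0$ in \eqref{eq:law}, so $u_a^+=v+w_a$. Thus the range of $u_a^+$ contains a line orthogonal to $\omega_a$, and such a line is not parallel to $\ell$.
\end{proof}

\subsection{Good configurations}

\begin{definition}
For $t\ge0$, the set of \emph{good configurations} is
\[
G_s^N(t)=\big\{Z\in\R^{2ds}:\ \Phi_s^{-h}Z\in\mathring\D_s^N\text{ for }0<h\le t,\quad \Phi_s^{-t}Z\in\Delta_s(\epsilon_3)\big\}.
\]
\end{definition}

We have $G_s^N(t)\subset\D_s^N$, since $\D_s^N$ is closed and contains $\Delta_s(\epsilon_3)$. If $Z\in G_s^N(t)$, then $\Phi_s^{\tau-t}Z\in G_s^N(\tau)$ for $0\le\tau\le t$.

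Membership in $G_s^N(t)$ is a list of conditions, one for each pair and one for each triple of particles. A pair must be more than $r_1$ apart for $0<h\le t$, and more than $\epsilon_3$ apart at $h=t$. A triple must have $d_3>r_2$ for $0<h\le t$. Any two of the points $x,y,z$ are within $\sqrt2\,d_3(x;y,z)$ of each other, which gives the following criterion.
\begin{itemize}
\item[($*$)] If two particles stay more than $2\epsilon_3$ apart for $0\le h\le t$, then the conditions hold for this pair and for every triple containing it.
\end{itemize}

\subsection{Stability under adjunction}

\begin{proposition}\label{prop:stab}
Let $V\in\R^{ds}_{\ne}$, let $t^N\to t$ in $[0,T]$, and let $(X^N,V)\in G_s^N(t^N)$. Assume that each $x_i^N-x_j^N$ converges in $\R^d\cup\{\infty\}$, and write $X^N(\tau)=X^N-(t^N-\tau)V$. Then for all but finitely many $\tau\in(0,t)$ and for $\nu$-almost every $p\in P_s$, we have $V_p\in\R^{d(s+\sigma)}_{\ne}$ and
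\[
\big(J_p^NX^N(\tau),V_p\big)\in G_{s+\sigma}^N(\tau)\quad\text{for all large }N.
\]
\end{proposition}

\begin{proof}
\textit{Choice of $\tau$.} For $i\ne j$, the vector $x_i^N(\tau)-x_j^N(\tau)$ has a limit $\xi_{ij}(\tau)$. Either this limit is $\infty$ for all $\tau$, or it is an affine function of $\tau$ with slope $v_i-v_j\ne0$. So it vanishes for at most one $\tau$. Fix $\tau\in(0,t)$ at which no $\xi_{ij}$ vanishes, and take $N$ so large that $t^N>\tau$.

\textit{Choice of $p$.} Fix $(\sigma,i,\pm)$. The \emph{cluster} consists of the particles $i,s+1,\dots,s+\sigma$, which we renumber $a=0,\dots,\sigma$. They have positions $x_i^N(\tau)\pm r_\sigma\omega_a$ and velocities $u_a:=u_a^\pm$. Call the new particles \emph{fresh}, and call particle $i$ fresh too if the sign is $+$. The particles that are not fresh keep their positions and velocities.

Apply Lemma \ref{lem:gen} with $v=v_i$ to each line $v_j+L(\xi_{ij}(\tau))$, $j\ne i$ (to any line if $s=1$). For almost every $(\omega,W)$ we obtain:
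\begin{enumerate}[(a)]
\item $u_a-v_j\notin L(\xi_{ij}(\tau))$ whenever $a$ is fresh and $j$ is outside the cluster;
\item $\omega_a-\omega_b$ and $u_a-u_b$ are linearly independent whenever $a\ne b$.
\end{enumerate}
Fix such $(\omega,W)$ with $\langle\omega,W\rangle>0$. By (a), (b) and $V\in\R^{ds}_{\ne}$, the components of $V_p$ are distinct. Every pair or triple falls under one of the following three cases.

$\bullet$ \textit{It contains no fresh particle.} Its condition holds because $(X^N(\tau),V)\in G_s^N(\tau)$.

$\bullet$ \textit{It contains a fresh particle $a$ and a particle $j$ outside the cluster.} The relative position of these two tends to $\xi_{ij}(\tau)$. By (a) and Lemma \ref{lem:sep}, for large $N$ their distance along the backward free flow is bounded below by a positive constant. Since $\epsilon_3\to0$, criterion ($*$) applies.

$\bullet$ \textit{It is contained in the cluster.} After backward time $h$, the relative position of $a$ and $b$ is
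\begin{equation}\label{eq:rel}
\pm r_\sigma(\omega_a-\omega_b)-h(u_a-u_b).
\end{equation}
At $h=\tau$ this tends to $-\tau(u_a-u_b)\ne0$, so its length exceeds $\epsilon_3$ for large $N$.

Next consider the whole cluster, which is a pair if $\sigma=1$ and a triple centred at $i$ if $\sigma=2$. Put $W^-=W$ and $W^+=W^*$. By Lemma \ref{lem:law}, the square of the relevant distance is
\[
|\pm r_\sigma\omega-hW^\pm|^2=r_\sigma^2+2r_\sigma h\langle\omega,W\rangle+h^2|W^\pm|^2>r_\sigma^2\qquad(h>0),
\]
as required.

Only the pairs inside a ternary cluster remain. For every $h$, the length of \eqref{eq:rel} is at least
\[
r_2\,\dist\big(\omega_a-\omega_b,\ \R(u_a-u_b)\big).
\]
The last factor is positive by (b) and does not depend on $N$. Since $r_1/r_2\to0$, the product exceeds $r_1$ for large $N$.
\end{proof}

\section{Convergence proof}

Throughout this section the hypotheses of Theorem \ref{thm:main} are in force. The weights $m_s$ and the time $T_*=T_*(\beta,\mu)$ are formed with the constants in \eqref{eq:bound}.

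\subsection{The upper limit of the error}

\begin{definition}
Let $t\in[0,T]$ and $V\in\R^{ds}_{\ne}$. A \emph{test sequence} for $(t,V)$ is a sequence $(t^N,X^N,Y^N)$ in $[0,T]\times\R^{ds}\times\R^{ds}$ such that
\[
t^N\to t,\qquad |X^N-Y^N|\to0,\qquad (X^N,V)\in G_s^N(t^N)\text{ for all large }N.
\]
We define
\[
e_s(t,V)=\sup\ \limsup_{N\to\infty}\big|f_N^{(s)}(t^N,X^N,V)-f^{(s)}(t^N,Y^N,V)\big|,
\]
where the supremum is over all test sequences for $(t,V)$, and $\sup\emptyset=0$.
\end{definition}

The second position $Y^N$ absorbs the difference between $J_p^N$ and $J_p^\infty$, so no regularity of $\bm F$ at positive times is needed. The next lemma is stated with majorants, so that we never need $e_s$ to be measurable.

\begin{lemma}\label{lem:fatou}
Let $t\in[0,T]$. Suppose that $g_k\ge0$ are Borel functions with $e_k\le g_k$ on $(0,t)\times\R^{dk}_{\ne}$ for every $k\in\N$. Then for all $s\in\N$ and $V\in\R^{ds}_{\ne}$,
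\[
e_s(t,V)\le\int_0^t\int_{P_s}g_{s+\sigma}(\tau,V_p)\,d\nu(p)\,d\tau .
\]
\end{lemma}

\begin{proof}
Take a test sequence for $(t,V)$. After passing to a subsequence, we may assume that the upper limit is a limit and that each $x_i^N-x_j^N$ converges in $\R^d\cup\{\infty\}$. Write $X^N(\tau)=X^N-(t^N-\tau)V$ and $Y^N(\tau)=Y^N-(t^N-\tau)V$.

For large $N$ the configuration $(X^N,V)$ is good. By (F2) the flow in \eqref{eq:bbgky} is then free, and the cut-off in the initial data equals $1$ at $(X^N(0),V)$. Subtracting \eqref{eq:bh} from \eqref{eq:bbgky} gives
\begin{multline*}
\big|f_N^{(s)}(t^N,X^N,V)-f^{(s)}(t^N,Y^N,V)\big|\\
\le\big|f_0^{(s)}(X^N(0),V)-f_0^{(s)}(Y^N(0),V)\big|+\int_0^T\int_{P_s}R^N(\tau,p)\,d\nu(p)\,d\tau,
\end{multline*}
where
\[
R^N(\tau,p)=\ind_{\{\tau<t^N\}}\Big|A^N_{s,\sigma}f_N^{(s+\sigma)}\big(\tau,J_p^NX^N(\tau),V_p\big)-f^{(s+\sigma)}\big(\tau,J_p^\infty Y^N(\tau),V_p\big)\Big| .
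\]
The first term on the right tends to zero by uniform continuity.

If $\tau>t$, then $R^N(\tau,p)=0$ for large $N$. For almost every $(\tau,p)$ with $\tau<t$, Proposition \ref{prop:stab} and $r_\sigma\to0$ show that $\big(\tau,J_p^NX^N(\tau),J_p^\infty Y^N(\tau)\big)$ is a test sequence for $(\tau,V_p)$. Together with \eqref{eq:A} and \eqref{eq:bound}, this gives
\[
\limsup_{N\to\infty}R^N(\tau,p)\le e_{s+\sigma}(\tau,V_p)\le g_{s+\sigma}(\tau,V_p).
\]
Finally, $R^N(\tau,p)\le2Km_{s+\sigma}(0,V_p)$, which is integrable on $[0,T]\times P_s$ by Lemma \ref{lem:weight}. Fatou's lemma for upper limits concludes the proof.
\end{proof}

\begin{proposition}\label{prop:zero}
We have $e_s(t,V)=0$ for all $s\in\N$, $t\in[0,T]$ and $V\in\R^{ds}_{\ne}$.
\end{proposition}

\begin{proof}
Let $t_0\in[0,T]$ be such that all $e_s$ vanish at times $t<t_0$; this is vacuous for $t_0=0$. Let $I=[t_0,t_0+T_*]\cap[0,T]$ and
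\[
M=\sup\Big\{\frac{e_s(t,V)}{m_s(t-t_0,V)}:\ s\in\N,\ t\in I,\ V\in\R^{ds}_{\ne}\Big\}.
\]
By \eqref{eq:bound}, $M\le2K$. For $t\in I$, apply Lemma \ref{lem:fatou} with $g_k(\tau)=0$ for $\tau<t_0$ and $g_k(\tau)=Mm_k(\tau-t_0)$ for $\tau\in I$. Lemma \ref{lem:weight} yields
\[
e_s(t,V)\le\frac M4\int_{t_0}^t\partial_\tau m_s(\tau-t_0,V)\,d\tau\le\frac M4\,m_s(t-t_0,V).
\]
Hence $M\le M/4$, so $M=0$. Taking $t_0=0,T_*,2T_*,\dots$ in turn covers $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that \eqref{eq:conv} fails for some $s$ and $\theta$. Then there are $\zeta>0$ and a sequence $(t^N,X^N)\in[0,T]\times\Delta_s^X(\theta)$ such that
\begin{equation}\label{eq:contra}
\int_{\R^{ds}}\big|f_N^{(s)}-f^{(s)}\big|(t^N,X^N,V)\,dV\ge\zeta .
\end{equation}
After passing to a subsequence, $t^N\to t$ and $x_i^N-x_j^N\to\xi_{ij}\in\R^d\cup\{\infty\}$ for all $i<j$. No $\xi_{ij}$ is zero, because $X^N\in\Delta_s^X(\theta)$.

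For almost every $V$ we have $v_i-v_j\notin L(\xi_{ij})$ for all $i<j$. Such a $V$ lies in $\R^{ds}_{\ne}$, and Lemma \ref{lem:sep} and ($*$) give $(X^N,V)\in G_s^N(t^N)$ for large $N$. Thus $(t^N,X^N,X^N)$ is a test sequence for $(t,V)$. By Proposition \ref{prop:zero}, the integrand in \eqref{eq:contra} tends to zero for almost every $V$. It is bounded by $2Ke^{-\beta E_s-\mu s}$, so dominated convergence contradicts \eqref{eq:contra}.

This proves \eqref{eq:conv}. Convergence in observables follows because test functions are bounded. \qed

\end{document}
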